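\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
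\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\supp}{supp}

\title[Ext-groups at calibrated central characters]{On Ext-groups between irreducible modules of the graded Hecke algebra of type $A$ at calibrated central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a calibrated module of the graded Hecke algebra of type $A$, such as a Speh module, has a non-zero Ext-group with every irreducible module of the same central character. For two arbitrary irreducible modules with such a central character, we give a necessary and sufficient condition for Ext non-vanishing in terms of their character formulas. We also express the smallest and the largest non-vanishing degrees through Kazhdan--Lusztig polynomials. These results come from a structure theorem: the block becomes Koszul modulo the linear part of its center, and the Ext-groups are the Betti numbers of a Cohen--Macaulay module on an arrangement of linear subspaces. For a Speh module and an irreducible module with the least possible number of segments, we identify all Ext-groups with the intersection cohomology of a Bruhat variety.
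\end{abstract}

\maketitle
\tableofcontents

\part{Preliminaries}

\section{Introduction}

\subsection{Background}
The graded Hecke algebra $\HH_n$ of type $A_{n-1}$ controls the smooth representations of $p$-adic general linear groups \cite{BuK,Lus89}. Irreducible modules with different central characters have no extensions. When the central characters agree, the Ext-groups have been studied for several explicit families:
\begin{itemize}
\item \cite{Cas,Orl} treat the generalized Steinberg representations, and \cite{CS} establishes a Koszul duality for them;
\item \cite{OS} treats pairs of tempered representations;
\item \cite{Che} treats pairs of one $K$-type modules;
\item Chan and Zhou \cite{CZ} compute the Ext-groups between a Speh module and a $W$-type module. They deduce non-vanishing between a Speh module and a calibrated or Arthur-type module of the same central character.
\end{itemize}
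Two questions guide \cite{CZ}: when is some Ext-group non-zero, and in which degree does this first happen? For Arthur-type modules, the first is the subject of a conjecture of Chan and Prasad \cite[Conjecture 5.1]{Qad}, of which an unpublished proof is reported in \cite{CZ}. For uniform calibrated modules, an answer to the second is conjectured in \cite{CZ}.

This article answers both questions for \emph{all} pairs of irreducible modules, at every central character that carries a calibrated module.

\subsection{Main results}
The calibrated modules are those attached to skew Young diagrams. They are also called ladder modules, and they include all Speh and $W$-type modules.

\begin{theorem}(=Theorem \ref{thm calibrated})\label{intro calibrated}
Let $X$ be a calibrated $\HH_n$-module and let $Y$ be any irreducible $\HH_n$-module. Then $\Ext^i_{\HH_n}(X,Y)\neq0$ for some $i$ if and only if $X$ and $Y$ have the same central character.
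\end{theorem}

For two arbitrary irreducible modules the central character is not enough (Example \ref{ex four}). To state the general criterion, write a central character as a multiplicity function $\beta:\ZZ\to\ZZ_{\geq0}$. It carries a calibrated module exactly when
\[ |\beta(a)-\beta(a-1)|\leq 1\quad\text{for all }a, \]
and we then call $\beta$ \emph{calibrated}. Let $M(\fm)$ be the standard module of a multisegment $\fm$. Each irreducible module has a character formula
\[ [X]=\sum_{\fm}c_\fm(X)\,[M(\fm)] . \]
Let $d$ be the least number of segments in a multisegment with central character $\beta$. We call $\fm$ \emph{minimal} if it has exactly $d$ segments.

\begin{theorem}(=Theorem \ref{thm criterion})\label{intro criterion}
Let $X$ and $Y$ be irreducible with the same calibrated central character. Then $\Ext^i_{\HH_n}(X,Y)\neq0$ for some $i$ if and only if some minimal multisegment occurs in the character formulas of both $X$ and $Y$.
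\end{theorem}

The integers $c_\fm(X)$ are the values at $v=1$ of inverse Kazhdan--Lusztig polynomials $c_\fm(X;v)$, recalled in Section \ref{ss facts}. Write $\fm(\Delta)$ for the multiplicity of a segment $\Delta$ in $\fm$, and set
\begin{equation}\label{eq Q}
\phi_\fm(t)=\prod_{\Delta}\prod_{k=1}^{\fm(\Delta)}(1-t^{2k}),\qquad
Q_{X,Y}(t)=\frac{1}{(1-t^2)^d}\sum_\fm c_\fm(X;-t)\,c_\fm(Y;-t)\,\phi_\fm(t).
\end{equation}

\begin{theorem}(=Theorem \ref{thm degrees})\label{intro degrees}
In the same setting, $Q_{X,Y}$ is a polynomial with non-negative coefficients, and
\[ \sum_i\dim\Ext^i_{\HH_n}(X,Y)\,t^i\ \leq\ (1+t)^d\,Q_{X,Y}(t) \]
coefficientwise. The two sides have the same lowest term and the same highest term. In particular, if $Q_{X,Y}\neq 0$, the smallest non-vanishing degree is the order of $Q_{X,Y}$ at $t=0$, and the largest is $d+\deg Q_{X,Y}$.
\end{theorem}

All three theorems come from one structural result. The block of $\beta$ is described by a graded algebra $R$, the Khovanov--Lauda--Rouquier (KLR) algebra. Let $\fz$ be the span of the linear symmetric polynomials in its center, and let $S=\CC[\fz]$ be generated in degree $2$. Each multisegment $\fm$ defines a linear subspace $V_\fm\subseteq\fz$.

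\begin{theorem}(=Theorem \ref{thm structure})\label{intro structure}
Let $\beta$ be calibrated. Then $R/\fz R$ is Morita equivalent to a Koszul algebra. For irreducible $X$ and $Y$, the $S$-module $\cE=\Ext^*_{R/\fz R}(X,Y)$ is zero or Cohen--Macaulay of codimension $d$. Its cycle is $\sum_{\fm\text{ minimal}}|c_\fm(X)c_\fm(Y)|\,[V_\fm]$, and
\[ \Ext^i_{\HH_n}(X,Y)\cong\bigoplus_{k}\Tor^S_k(\cE,\CC)_{i+k}. \]
\end{theorem}

In one important family the Betti numbers can be identified. Let $a_1<\dots<a_d$ and $b_1<\dots<b_d$ be two runs of consecutive integers with $a_d\leq b_1$. For $w\in S_d$, let $Y_w$ be the irreducible module of $\sum_i[a_{w(i)},b_i]$. Then $X=Y_1$ is a Speh module with $d$ rows.

\begin{theorem}(=Theorem \ref{thm speh})\label{intro speh}
Let $B$ be the upper triangular subgroup of $\mathrm{GL}_d(\CC)$ and $w_0$ the longest element of $S_d$. Then
$\Ext^i_{\HH_n}(X,Y_w)\cong IH^{i-\ell(w)}(\overline{Bw_0wB})$.
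\end{theorem}

By \cite{BuK,Lus89}, these theorems also hold for representations of $p$-adic general linear groups, with $\ZZ$ replaced by a cuspidal line.

The scope has limits. Theorem \ref{intro criterion} fails for general central characters (Remark \ref{rmk sharp}), and we do not compute the Ext-groups between arbitrary Arthur-type modules. In general we have no closed formula for the dimensions in intermediate degrees. We also do not compare Theorem \ref{intro degrees} with the expression in skew hooks conjectured in \cite{CZ}.

\subsection{Strategy for proving Theorem \ref{intro structure}}
The grading of $R$ gives each Ext class a weight. We call the weight minus the degree the \emph{defect}. Positivity of the grading shows that defects are non-negative. A graded form of the duality of \cite{SS,Cha} shows that they are at most $\frac12\sum_a(\beta(a)-\beta(a-1))^2$.

Next we use cohomology operators to assemble the Ext-groups into a minimal complex of free $S$-modules, indexed by the defect. Deforming standard modules shows that its homology is supported on the union of the $V_\fm$, which has codimension at least $d$. The central character is calibrated precisely when the bound on the length equals $d$. The complex is then forced to be a resolution.

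The cohomology operators are those of Shamash and Eisenbud \cite{Sha,Eis}, and their supports are used as in \cite{AB}. Comparing the length of a complex with the codimension of its support is a familiar device; see for instance \cite{CG}. The resulting picture is modeled on Soergel bimodules and on the deformations of Koszul algebras in \cite{BLPPW}.

\subsection{Strategy for proving the other theorems}
A non-zero Cohen--Macaulay module has a non-zero cycle, and this gives Theorem \ref{intro criterion}. Taking $X=Y$, every irreducible module contains a minimal multisegment. A calibrated module contains all of them, which gives Theorem \ref{intro calibrated}. The polynomial $Q_{X,Y}$ is the Hilbert series of an Artinian reduction of $\cE$. For Theorem \ref{intro speh}, we identify that reduction by means of the Arakawa--Suzuki functor.

\subsection{Organization}
Sections \ref{sec hecke} and \ref{sec klr} collect the combinatorics and the quoted results. Section \ref{sec weights} bounds the defects, Section \ref{sec complex} constructs the complex, and Section \ref{sec structure} proves Theorem \ref{intro structure}. Section \ref{sec nonvanishing} treats non-vanishing and degrees, and Section \ref{sec speh} treats Speh modules.

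\section{Preliminaries for graded Hecke algebras}\label{sec hecke}

\subsection{Graded Hecke algebras}
The algebra $\HH_n$ is generated by $\CC[S_n]$ and commuting elements $e_1,\dots,e_n$. The relations are $e_{i+1}s_i-s_ie_i=1$, and $s_ie_j=e_js_i$ for $j\neq i,i+1$. Its center consists of the symmetric polynomials in the $e_i$, so a central character is a multiset of $n$ complex numbers.

We take these numbers in $\ZZ$. The general case follows by translation, by the reduction of \cite{Lus89} to one coset of $\ZZ$ at a time, and by the K\"unneth formula. From now on we fix a central character $\beta$, where $\beta(a)$ is the multiplicity of $a$. All multisegments and irreducible modules have this central character unless stated otherwise.

\subsection{Multisegments}
For a segment $\Delta=[a,b]$, let $L(\Delta)$ be the character with $s_i\mapsto1$ and $e_i\mapsto a+i-1$. Number the segments of $\fm=\Delta_1+\dots+\Delta_k$ in decreasing lexicographic order of their endpoints, and put
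\[ M(\fm)=L(\Delta_1)\times\dots\times L(\Delta_k). \]
Ordering by decreasing right endpoints gives an isomorphic module. It has a unique irreducible quotient $L(\fm)$, and every irreducible module arises once in this way \cite{Zel80}.

Put $j(a)=\beta(a)-\beta(a-1)$. In any multisegment, $j(a)$ is the number of segments starting at $a$ minus the number ending at $a-1$. The least number of segments is therefore $d=\frac12\sum_a|j(a)|$. We also put
\[ q=\frac12\sum_aj(a)^2 . \]

\begin{definition}
The central character $\beta$ is \emph{calibrated} if $|j(a)|\leq1$ for all $a$, or equivalently if $q=d$.
\end{definition}

In this case the minimal multisegments correspond to the bijections $\pi:j^{-1}(1)\to j^{-1}(-1)$ with $\pi(a)>a$, through $\fm=\sum_a[a,\pi(a)-1]$.

\subsection{Calibrated modules}
A module $L(\sum_i[a_i,b_i])$ is \emph{calibrated} if $a_1<\dots<a_k$ and $b_1<\dots<b_k$.

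\begin{lemma}\label{lem ladder}
There is a calibrated module with central character $\beta$ if and only if $\beta$ is calibrated. If $X$ is such a module, then $c_\fm(X)=\pm1$ for every minimal $\fm$.
\end{lemma}

\begin{proof}
For a calibrated module $X$, put $I=\{a_i\}$ and $J=\{b_i+1\}$. Then $j$ is the difference of the indicator functions of $I$ and $J$, so $\beta$ is calibrated. Conversely, if $\beta$ is calibrated, the increasing bijection $j^{-1}(1)\to j^{-1}(-1)$ defines a calibrated module.

The determinantal formula \cite[Theorem 1]{LM} reads
\[ [X]=\sum_\pi\pm\Big[M\Big(\sum_{\pi(a)>a}[a,\pi(a)-1]\Big)\Big], \]
where $\pi$ runs over the bijections $I\to J$ with $\pi(a)\geq a$. Different $\pi$ give different multisegments. A minimal multisegment is a bijection $I\setminus J\to J\setminus I$, and extending it by the identity on $I\cap J$ gives one of the $\pi$.
\end{proof}

\subsection{An arrangement of subspaces}
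Let $\fz$ be the space of functions $\supp\beta\to\CC$. For a multisegment $\fm$, put
\[ V_\fm=\Big\{z\in\fz:\ \sum_{c\in\Delta}z(c)=0\text{ for every segment $\Delta$ of $\fm$}\Big\}. \]
Let $U_0\subseteq\fz$ consist of the functions $c\mapsto s(c)-s(c+1)$, where $s$ is supported on $j^{-1}(-1)$.

\begin{lemma}\label{lem arrangement}
Let $\beta$ be calibrated.
\begin{enumerate}
\item $V_\fm$ has codimension at least $d$, with equality exactly when $\fm$ is minimal.
\item Different minimal multisegments give different subspaces.
\item $\fz=U_0\oplus V_\fm$ for every minimal $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the graph with an edge $\{a,b+1\}$ for each segment $[a,b]$ of $\fm$, and with no isolated vertices. Say it has $N$ vertices and $\kappa$ components. The codimension of $V_\fm$ is the rank of the vectors $\delta_a-\delta_{b+1}$, which is $N-\kappa\geq N/2$. The $2d$ integers with $j\neq0$ are vertices, so the codimension is at least $d$.

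Equality forces these to be the only vertices, and forces each component to have two vertices. Since $|j|\leq1$, each edge is then simple, and $\fm$ is minimal. The converse is clear, so (1) holds.

For minimal $\fm$, the $d$ vectors have disjoint supports and can be recovered from their span. This gives (2). Finally, for a segment $[a,b]$ of a minimal $\fm$, we have $\sum_{c=a}^b(s(c)-s(c+1))=-s(b+1)$. This gives (3).
\end{proof}

\section{Preliminaries for KLR algebras}\label{sec klr}

\subsection{Notation}
Let $R$ be the KLR algebra of type $A$ and weight $\beta$ over $\CC$, as in \cite[Section 2.2]{BKM}. Its generators are idempotents $1_\bi$, indexed by the orderings $\bi$ of the multiset $\beta$, elements $x_1,\dots,x_n$ of degree $2$, and elements $\tau_1,\dots,\tau_{n-1}$. We write $v$ for the upward grading shift, $\Dim$ for the graded dimension, and a bar for $v\mapsto v^{-1}$.

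The anti-involution fixing the generators gives two dualities: $M^\circledast=\Hom_\CC(M,\CC)$ on finite-dimensional modules, and $P^\#=\Hom_R(P,R)$ on finitely generated projective modules.

For graded $M$ and $N$ with $M$ finitely generated, $\Ext^i_R(M,N)=\bigoplus_w\Ext^{i,w}(M,N)$. Here $\Ext^{i,w}(M,N)$ is the $i$-th Ext-group from $M$ to $v^wN$ in the category of graded modules. Its elements have \emph{degree} $i$, \emph{weight} $w$ and \emph{defect} $w-i$.

\subsection{Quoted results}\label{ss facts}
We use the following facts. Convenient accounts are \cite{BKM,Bru}.

\smallskip\noindent\textbf{(K1)} \cite{BK,Rou08}. The finite-dimensional $\HH_n$-modules with generalized central character $\beta$ are equivalent to the finite-dimensional $R$-modules on which the $x_k$ are nilpotent. The equivalence respects induction, and $x_k1_\bi$ acts as $(e_k-i_k)1_\bi$. Both algebras are finite over Noetherian centers, so their Ext-groups between such modules agree.

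Each irreducible $X$ has a unique grading with $X^\circledast\cong X$, characterized by the bar-invariance of all $\Dim1_\bi X$. We always use this grading. The projective cover satisfies $P(X)^\#\cong P(X)$.

\smallskip\noindent\textbf{(K2)} \cite{KL}. The center of $R$ is $\bigotimes_c\CC[x_1,\dots,x_{\beta(c)}]^{S_{\beta(c)}}$, and $R$ is free of finite rank over it. Moreover,
\begin{equation}\label{eq dim}
\Dim1_\bj R1_\bi=\frac1{(1-v^2)^n}\sum_{w(\bi)=\bj}v^{\deg(w;\bi)},\qquad
\deg(w;\bi)=-\sum_{k<l,\ w(k)>w(l)}\alpha_{i_k}\cdot\alpha_{i_l},
\end{equation}
where the $\alpha_c$ are the simple roots. The classes $[R1_\bi]$ span the Grothendieck group of projective modules over $\mathbb Q(v)$.

\smallskip\noindent\textbf{(K3)} \cite{McN}. The global dimension of $R$ is $n$.

\smallskip\noindent\textbf{(K4)} \cite{VV,Rou12,Kat}. The algebra $A=\End_R(\bigoplus_XP(X))^{\mathrm{op}}$, which is graded Morita equivalent to $R$, is non-negatively graded with $A_0$ semisimple. Grade $M(\fm)$ so that its head is $L(\fm)$. Then
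\[ [M(\fm)]=\sum_\fn v^{\dim O_\fn-\dim O_\fm}P_{\fm,\fn}(v^{-2})\,[L(\fn)] . \]
Here $O_\fm$ is the orbit of quiver representations labelled by $\fm$, and $P_{\fm,\fn}$ is the local intersection cohomology polynomial of $\overline{O_\fn}$ along $O_\fm$. It is a Kazhdan--Lusztig polynomial of a symmetric group \cite{Zel85}.

This matrix is unitriangular, and we define $c_\fm(X;v)$ by $[X]=\sum_\fm c_\fm(X;v)[M(\fm)]$. The powers of $v$ in $c_\fm(X;v)$ all have the same parity, so
\begin{equation}\label{eq parity}
c_\fm(X;-1)=\pm c_\fm(X).
\end{equation}

\smallskip\noindent\textbf{(K5)} \cite{Kat,BKM}. Let $\widehat L(\Delta)=L(\Delta)\otimes\CC[y]$, with every $x_l$ acting as $y$. Let $\widehat M(\fm)$ be the product of $\widehat L(\Delta_1),\dots,\widehat L(\Delta_k)$, with the same shift as $M(\fm)$. It is free over $\CC[y_1,\dots,y_k]$, with quotient $M(\fm)$ at $y=0$. We have
\[ \Ext^i_R(\widehat M(\fm),M(\fn)^\circledast)=0\quad\text{unless }i=0\text{ and }\fm=\fn . \]
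In the remaining case the weights have generating function $\phi_\fm(v)/(1-v^2)^k$.

\subsection{The Euler form}
For finite-dimensional graded modules, put
\[ \langle M,N\rangle=\sum_{i,w}(-1)^i\dim\Ext^{i,w}(M,N^\circledast)\,v^w . \]
This form is bilinear over $\ZZ[v^{\pm1}]$.

\begin{lemma}\label{lem orth}
\begin{enumerate}
\item $\Ext^*_R(M(\fm),M(\fn)^\circledast)=0$ for $\fm\neq\fn$.
\item If $\fm$ consists of $k$ distinct segments, then $\Ext^i_R(M(\fm),M(\fm)^\circledast)$ has dimension $\binom ki$ and weight $2i$.
\item $\langle X,Y\rangle=\sum_\fm c_\fm(X;v)c_\fm(Y;v)\phi_\fm(v)$ for irreducible $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolve $M(\fm)$ by the Koszul complex of $y_1,\dots,y_k$ on $\widehat M(\fm)$, and apply (K5). This gives (1) and $\langle M(\fm),M(\fm)\rangle=\phi_\fm(v)$, hence (3). In case (2), the $i$-th term of the resulting complex has dimension $\binom ki$ and weight $2i$. The differentials preserve weights, so they vanish.
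\end{proof}

\part{Ext-groups as Betti numbers}

\section{Weights of Ext-groups}\label{sec weights}

In this section and the next, $\beta$ is arbitrary.

\begin{proposition}\label{prop defect}
Let $X$ and $Y$ be irreducible. If $\Ext^{i,w}(X,Y)\neq0$, then $0\leq w-i\leq q$.
\end{proposition}

\begin{proof}
Let $P_\bullet$ be the minimal graded projective resolution of $X$. The hypothesis says that $v^wP(Y)$ is a summand of $P_i$. Since $A$ is non-negatively graded with $A_0$ semisimple, minimality gives $w\geq i$.

For the upper bound we dualize. A finite-dimensional graded module $M$ is killed by suitable powers of the $n$ generators of the center. These form a regular sequence on $R$, so $\Ext^l_R(M,R)=0$ for $l<n$. By (K3) it also vanishes for $l>n$. Hence $M^\dagger=\Ext^n_R(M,R)$, viewed as a left module, defines an exact duality on finite-dimensional graded modules with $M^{\dagger\dagger}\cong M$. In particular $X^\dagger$ is irreducible, and its minimal resolution has $P_i^\#$ in position $n-i$.

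We now find the grading of $X^\dagger$. Let $\bj'$ be the reverse of $\bj$, and let $w_0$ be the longest element of $S_n$. For $u\in S_n$, each pair $k<l$ is inverted by exactly one of $u$ and $w_0u$. Since $\beta\cdot\beta=2q$, we get
\[ \deg(u;\bi)+\deg(w_0u;\bi)=-\sum_{k<l}\alpha_{i_k}\cdot\alpha_{i_l}=n-q . \]
Substituting this in \eqref{eq dim} shows that the identity of rational functions
\[ \Dim1_\bj P^\#=(-1)^nv^{-n-q}\ \overline{\Dim1_{\bj'}P} \]
holds for $P=R1_\bi$. Both sides are antilinear in $[P]$, so by (K2) it holds for every finitely generated projective $P$. Taking the alternating sum over $P_\bullet$ gives
\[ \Dim1_\bj X^\dagger=v^{-n-q}\,\overline{\Dim1_{\bj'}X}=v^{-n-q}\Dim1_{\bj'}X . \]
Thus $v^{n+q}X^\dagger$ is irreducible and self-dual. The term in position $n-i$ of its minimal resolution has the summand $v^{n+q-w}P(Y)$. The lower bound, applied to this module, gives $n+q-w\geq n-i$.
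\end{proof}

\section{A complex over a polynomial ring}\label{sec complex}

\subsection{Higher homotopies}
For $c\in\supp\beta$, define the central element
\[ p_c=\sum_\bi\sum_{k:\,i_k=c}x_k1_\bi , \]
and put $p_c=0$ for other $c$. We identify $z\in\fz$ with $\sum_cz(c)p_c$. By (K2), a basis of any subspace $U\subseteq\fz$ is a regular sequence on $R$. Let $S=\CC[\fz]=\CC[\sigma_c]$, where $\sigma_c(z)=z(c)$. We give $\sigma_c$ degree $2$ and weight $2$, so it has defect $0$.

The algebra $R\otimes R^{\mathrm{op}}$ is Noetherian of finite global dimension. We may thus fix a finite resolution $(\cP,\partial)$ of $R$ by finitely generated graded projective bimodules. Put $u_c=p_c\otimes1-1\otimes p_c$.

\begin{lemma}(cf. \cite[Theorem 7.1]{Eis})
There are bimodule endomorphisms $h_\alpha$ of $\cP$, indexed by the monomials $\sigma^\alpha$, with the following properties. We have $h_0=\partial$. The map $h_\alpha$ raises the homological degree by $2|\alpha|-1$ and the internal degree by $2|\alpha|$. The sum $D=\sum_\alpha h_\alpha\sigma^\alpha$ satisfies $D^2=\sum_cu_c\sigma_c$.
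\end{lemma}

\begin{proof}
Each $u_c$ acts as zero on $R$, so it is null-homotopic on $\cP$. This gives $h_\alpha$ for $|\alpha|=1$. Suppose that $m\geq2$ and that the sum $D'$ over $|\alpha|<m$ satisfies the identity up to terms of order $m$. The error $D'^2-\sum u_c\sigma_c$ commutes with $D'$. Its coefficients of order $m$ are therefore chain maps raising the homological degree by $2m-2>0$. Such maps on a projective resolution are null-homotopic, and the homotopies give $h_\alpha$ for $|\alpha|=m$.
\end{proof}

\subsection{The complex}
Let $M$ and $N$ be finite-dimensional graded modules killed by $\fz$. This includes all irreducible modules, all $M(\fm)$, and their duals. Define
\[ C(M,N)=S\otimes\Hom_R(\cP\otimes_RM,N), \]
with the differential induced by $D$. Its square is zero because each $u_c$ acts as zero. The construction is exact in both variables.

The differential raises the degree by one and preserves the weight, so it lowers the defect by one. \emph{We index $C(M,N)$ by the defect.} It is then a bounded chain complex of finitely generated free $S$-modules, graded by the weight. We write $H_k$ for its homology.

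\begin{lemma}(cf. \cite{Sha}, \cite[Theorem 7.2]{Eis})\label{lem shamash}
For a subspace $U\subseteq\fz$, the homology of $\CC[U]\otimes_SC(M,N)$ is $\Ext^*_{R/UR}(M,N)$, with its degrees and weights. Each $\sigma\in U^*$ acts through the Yoneda product with a class in $\Ext^2_{R/UR}(M,M)$.
\end{lemma}

\begin{proof}
The complex $P=\cP\otimes_RM$ is a projective resolution of $M$, and $u_c$ acts on it as $p_c$. Let $\CC[U]^\vee$ be the graded dual of $\CC[U]$. Then $D$ makes $G=(P/UP)\otimes\CC[U]^\vee$ a complex of projective $R/UR$-modules, and $\Hom(G,N)=\CC[U]\otimes_SC(M,N)$.

Filter $G$ by the degree in $\CC[U]^\vee$. A basis of $U$ is a central regular sequence killing $M$. So the homology of $P/UP$ is $\bigwedge U\otimes M$, and the first-order homotopies act on it by exterior multiplication. The next page is the Koszul complex $\bigwedge U\otimes\CC[U]^\vee\otimes M$, whose homology is $M$. Hence $G$ resolves $M$. Finally, $\sigma$ acts on $G$ as a chain map lowering the degree by $2$.
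\end{proof}

A bounded complex of graded free $S$-modules is the sum of a contractible complex and a minimal one, whose differential vanishes modulo $S_+$. Let $F(M,N)$ be the minimal part of $C(M,N)$. The case $U=0$ of the lemma gives
\begin{equation}\label{eq minimal}
F_k(M,N)\cong S\otimes\bigoplus_i\Ext^{i,i+k}(M,N).
\end{equation}

\subsection{Supports}

\begin{proposition}\label{prop support}
The homology of $C(M(\fm),N)$ is supported on $V_\fm$. For every $M$, the homology of $C(M,N)$ is supported on $\bigcup_\fm V_\fm$.
\end{proposition}

\begin{proof}
Let $z\in\fz\setminus V_\fm$. It acts on $\widehat M=\widehat M(\fm)$ as the non-zero linear form
\[ \sum_{l=1}^k\Big(\sum_{c\in\Delta_l}z(c)\Big)y_l . \]
So $z$ is a non-zero-divisor on both $R$ and $\widehat M$. Reducing a finite projective resolution of $\widehat M$ modulo $z$ shows that $\widehat M/z\widehat M$ has finite projective dimension over $R/zR$.

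Complete the linear form to a basis of the span of the $y_l$. The Koszul complex of the other $k-1$ forms on $\widehat M/z\widehat M$ resolves $M(\fm)$. Hence $M(\fm)$ also has finite projective dimension over $R/zR$, and $\Ext^*_{R/zR}(M(\fm),N)$ is finite-dimensional.

By Lemma \ref{lem shamash}, the restriction of $C(M(\fm),N)$ to the line $\CC z$ has finite-dimensional graded homology. It is therefore exact away from the origin, and the fiber at $z$ is exact. By Nakayama's lemma, $C(M(\fm),N)$ is exact near $z$.

The second assertion follows for irreducible $M$ by induction, using unitriangularity in (K4) and exactness in $M$. It then follows for all $M$.
\end{proof}

\section{Acyclicity at calibrated central characters}\label{sec structure}

From now on $\beta$ is calibrated, so that $q=d$.

\begin{lemma}\label{lem acyclic}
Let $0\to F_d\to\dots\to F_0$ be a complex of finitely generated free $S$-modules whose homology is supported in codimension at least $d$. Then $H_k=0$ for $k>0$, and $H_0$ is zero or Cohen--Macaulay of codimension $d$.
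\end{lemma}

\begin{proof}
Suppose not all higher homology vanishes, and localize at a minimal prime $\fp$ of the support of $\bigoplus_{k>0}H_k$. The higher homology then has finite length, and $S_\fp$ has depth at least $d$. The acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS} says that a free complex of length at most the depth, with higher homology of finite length, has no higher homology. This is a contradiction. So $H_0$ has projective dimension at most $d$ and codimension at least $d$, which gives the last assertion.
\end{proof}

For minimal $\fm$, let $\fp_\fm\subseteq S$ be the ideal of $V_\fm$.

\begin{lemma}\label{lem standard}
The complex $F(M(\fm),M(\fn)^\circledast)$ is zero if $\fm\neq\fn$. If $\fm=\fn$ is minimal, it is a resolution of $S/\fp_\fm$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem orth}(1) and \eqref{eq minimal}. For the second, Lemma \ref{lem orth}(2) shows that $F_k$ has $\binom dk$ generators, all of weight $2k$. By Proposition \ref{prop support} and Lemma \ref{lem acyclic}, $F$ resolves $S/I$, where $I$ is generated by $d$ linear forms. Their zero set lies in $V_\fm$, which has codimension $d$. Hence $I=\fp_\fm$.
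\end{proof}

\begin{theorem}\label{thm structure}
Let $X$ and $Y$ be irreducible, and let $\cE=\Ext^*_{R/\fz R}(X,Y)$.
\begin{enumerate}
\item $\cE$ has defect $0$. Thus $A/\fz A$ is a Koszul algebra.
\item $F(X,Y)$ is the minimal free resolution of $\cE$, so $\Ext^{i,i+k}(X,Y)\cong\Tor_k^S(\cE,\CC)_{i+k}$.
\item $\cE$ is zero or Cohen--Macaulay of codimension $d$. Its support is a union of subspaces $V_\fm$ with $\fm$ minimal.
\item For minimal $\fm$, the length of $\cE_{\fp_\fm}$ is $|c_\fm(X)c_\fm(Y)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop defect} and \eqref{eq minimal}, $F(X,Y)$ lies in positions $0,\dots,d$. By Proposition \ref{prop support} and Lemma \ref{lem arrangement}(1), its homology is supported in codimension at least $d$. So Lemma \ref{lem acyclic} applies. The total homology is $\cE$ by Lemma \ref{lem shamash}, and this proves (1) and (2).

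Every component of the support of $\cE$ has codimension $d$ and lies in some $V_\fm$. It therefore equals $V_\fm$, and $\fm$ is minimal. This proves (3).

For (4), fix a minimal $\fm$. For finite-dimensional graded $M$ and $N$ killed by $\fz$, put
\[ e(M,N)=\sum_k(-1)^k\operatorname{length}\,H_k\big(C(M,N^\circledast)\big)_{\fp_\fm}. \]
The lengths are finite by Proposition \ref{prop support}. The function $e$ is additive in both variables. Shifting either module by $v$ shifts the defect by one, and so changes the sign of $e$.

By Lemma \ref{lem standard}, $e(M(\fn),M(\fn'))=0$ for $\fn\neq\fn'$, and $e(M(\fm),M(\fm))=1$. If $\fn\neq\fm$, then $V_\fn$ does not contain $V_\fm$ by Lemma \ref{lem arrangement}, so $e(M(\fn),M(\fn))=0$ by Proposition \ref{prop support}. Expanding $X$ and $Y$ in standard modules gives
\[ \operatorname{length}\,\cE_{\fp_\fm}=e(X,Y)=c_\fm(X;-1)\,c_\fm(Y;-1). \]
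The left side is non-negative, so (4) follows from \eqref{eq parity}.
\end{proof}

Put $\bar R=R/U_0R$. The subspace $U_0$ is spanned by the $d$ elements $p_a-p_{a-1}$ with $j(a)=-1$.

\begin{corollary}\label{cor artinian}
The space $E=\Ext^*_{\bar R}(X,Y)$ is finite-dimensional, of defect $0$, and has Hilbert series $Q_{X,Y}(t)$. The groups $\Ext^*_{\HH_n}(X,Y)$ are the homology of the Koszul complex $E\otimes\bigwedge U_0^*$, where $E_e\otimes\bigwedge^kU_0^*$ contributes to degree $e+k$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem arrangement}(3), a basis of the linear forms vanishing on $U_0$ is a system of parameters for $\cE$. It is thus a regular sequence on $\cE$. Hence $\CC[U_0]\otimes_SF(X,Y)$ is the minimal resolution of the finite-dimensional module $\CC[U_0]\otimes_S\cE$, which is $E$ by Lemma \ref{lem shamash}.

Computing $\Tor^{\CC[U_0]}(E,\CC)$ with the Koszul complex gives the second assertion. Indeed, $E_e\otimes\bigwedge^kU_0^*$ has weight $e+2k$ and defect $k$. The resolution also shows that the Hilbert series of $E$ is
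\[ \frac1{(1-t^2)^d}\sum_{i,w}(-1)^{w-i}\dim\Ext^{i,w}(X,Y)\,t^w=\frac{\langle X,Y\rangle|_{v=-t}}{(1-t^2)^d}. \]
This is $Q_{X,Y}(t)$ by Lemma \ref{lem orth}(3).
\end{proof}

\part{Ext-groups between irreducible modules}

\section{Non-vanishing and extremal degrees}\label{sec nonvanishing}

\subsection{Non-vanishing}

\begin{theorem}\label{thm criterion}
Let $X$ and $Y$ be irreducible with calibrated central character $\beta$. Then $\Ext^*_{\HH_n}(X,Y)\neq0$ if and only if $c_\fm(X)c_\fm(Y)\neq0$ for some minimal $\fm$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm structure}(2), the Ext-groups are not all zero exactly when $\cE\neq0$. By (3), this happens exactly when $\cE_{\fp_\fm}\neq0$ for some minimal $\fm$. Now apply (4).
\end{proof}

\begin{theorem}\label{thm calibrated}
Let $X$ be calibrated and let $Y$ be any irreducible $\HH_n$-module. Then $\Ext^*_{\HH_n}(X,Y)\neq0$ if and only if $X$ and $Y$ have the same central character. The same holds for $\Ext^*_{\HH_n}(Y,X)$.
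\end{theorem}

\begin{proof}
The condition is clearly necessary. Suppose it holds. The common central character is calibrated by Lemma \ref{lem ladder}. Since $\Hom(Y,Y)\neq0$, Theorem \ref{thm criterion} gives a minimal $\fm$ with $c_\fm(Y)\neq0$. By Lemma \ref{lem ladder}, $c_\fm(X)=\pm1$. Apply Theorem \ref{thm criterion} again, in either order.
\end{proof}

\subsection{The smallest and the largest degree}

\begin{theorem}\label{thm degrees}
Let $X$ and $Y$ be irreducible with calibrated central character $\beta$. Then $Q_{X,Y}$ has non-negative coefficients. The polynomial $\sum_i\dim\Ext^i_{\HH_n}(X,Y)t^i$ is bounded coefficientwise by $(1+t)^dQ_{X,Y}(t)$, and has the same lowest and highest terms.
\end{theorem}

\begin{proof}
The first two assertions follow from Corollary \ref{cor artinian}. Suppose $E\neq0$, and let $e_0$ and $e_1$ be its lowest and highest degrees. The Koszul differential raises the Ext-degree by one. The part of the complex of lowest Ext-degree is $E_{e_0}\otimes\bigwedge^0U_0^*$, on which the differential vanishes. The part of highest Ext-degree is $E_{e_1}\otimes\bigwedge^dU_0^*$, which is not hit because $\bigwedge^{d+1}U_0^*=0$. So both parts survive in homology.
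\end{proof}

\begin{corollary}
Let $\beta$ be calibrated.
\begin{enumerate}
\item If $\Ext^*_{\HH_n}(X,Y)\neq0$ for irreducible $X$ and $Y$, its total dimension is at least $2^d$.
\item The multiplicity of $L(\fn)$ in the $k$-th radical layer of $M(\fm)$ is the coefficient of $v^k$ in $v^{\dim O_\fn-\dim O_\fm}P_{\fm,\fn}(v^{-2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Walker's theorem \cite{Wal}, the Betti numbers of a non-zero module of finite length over a complex polynomial ring in $d$ variables add up to at least $2^d$. Applying this to $E$ gives (1).

A Koszul algebra is generated in degrees $0$ and $1$, and $M(\fm)$ is an $A/\fz A$-module generated in degree $0$. Its radical filtration is therefore its grading filtration, and (2) follows from (K4).
\end{proof}

\begin{example}\label{ex four}
Let $\beta=\{-1,0,0,1\}$, so $d=2$. The multisegments are
\begin{gather*}
\fm_1=[-1,1]+[0],\qquad \fm_2=[-1,0]+[0,1],\qquad \fm_3=[-1,0]+[0]+[1],\\
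\fm_4=[-1]+[0]+[0,1],\qquad \fm_5=[-1]+[0]+[0]+[1].
\end{gather*}
The first two are minimal. The only singular orbit closure is the quadric cone $\overline{O_{\fm_2}}$. With $L_i=[L(\fm_i)]$ and $M_i=[M(\fm_i)]$, we find
\begin{gather*}
L_1=M_1,\qquad L_2=M_2-vM_1,\qquad L_3=M_3-vM_2,\qquad L_4=M_4-vM_2,\\
L_5=M_5-v^2(M_3+M_4)+(v^3-v)M_2+v^2M_1 .
\end{gather*}
The polynomials \eqref{eq Q} form the matrix
\[ \begin{pmatrix}
1&t&0&0&t^2\\ t&1+t^2&t&t&t\\ 0&t&1&t^2&0\\ 0&t&t^2&1&0\\ t^2&t&0&0&1
\end{pmatrix}. \]
The second row belongs to the Speh module and has no zero entry. The modules $L(\fm_1)$ and $L(\fm_3)$ share no minimal multisegment, so all their Ext-groups vanish. For an entry $t^e$, the module $E$ is one-dimensional and the Ext-groups have Poincar\'e polynomial $t^e(1+t)^2$. The entry $1+t^2$ gives the degrees $0$ and $4$ as extremes, in agreement with the polynomial $(1+t)(1+t^3)$ from \cite{CZ}.
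\end{example}

\begin{remark}\label{rmk sharp}
Theorem \ref{thm criterion} can fail when a single value of $|j|$ is $2$. Take $\beta=\{-1,0,0,1,1\}$, so $d=2$, and let $\fm=[-1,0]+[0,1]+[1]$. There are three orbit closures containing $O_\fm$. They form a chain and are smooth along $O_\fm$. Hence
\[ [L(\fm)]=[M(\fm)]-[M([-1,1]+[0]+[1])] \]
at $v=1$. No minimal multisegment occurs, although $\Hom(L(\fm),L(\fm))\neq0$.
\end{remark}

\section{Ext-groups with a Speh module}\label{sec speh}

We keep the notation $a_i$, $b_i$, $Y_w$ and $X=Y_1$ of Theorem \ref{intro speh}. The multisegments of the $Y_w$ are exactly the minimal ones.

\subsection{The Arakawa--Suzuki functor}
Let $\mathfrak g=\mathfrak{gl}_d$ and $V=\CC^d$. The \emph{entries} of a weight $\mu$ are the numbers $\mu_i-i+1$. Let $\cO$ be the regular block of the BGG category with entries $a_1,\dots,a_d$. Let $\lambda$ be the dominant weight with entries $b_1+1,\dots,b_d+1$, and let $N_\lambda$ be its Verma module. Put
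\[ \Phi(N)=\Hom_{\mathfrak g}(N_\lambda,N\otimes V^{\otimes n}). \]
Here $S_n$ permutes the copies of $V$, and $e_k$ acts as $\sum_{0\leq l<k}\Omega_{lk}$, where $\Omega$ is the Casimir tensor.

By \cite{AS,Suz}, $\Phi$ is exact on $\cO$ and compatible with duality. It sends the Verma modules to the $M(\fm)$ with $\fm$ minimal, and the irreducible modules to the corresponding $Y_w$. The finite-dimensional module goes to $X$. Dual Verma modules go to the products in the reverse order, which are the $M(\fm)^\circledast$.

\begin{lemma}\label{lem AS}
The functor $\Phi$ takes values in $\bar R$-modules, and $\Ext^*_\cO(N,N')\cong\Ext^*_{\bar R}(\Phi N,\Phi N')$ for all $N,N'$ in $\cO$.
\end{lemma}

\begin{proof}
Let $\gamma(u)$ be the polynomial over the center of $U(\mathfrak g)$ that acts as $\prod_i(u-m_i)$ on a Verma module with entries $m_i$. For such a module $N$ with generic entries, $N\otimes V$ is a sum of Verma modules. The $i$-th one has $m_i$ replaced by $m_i+1$, and $\Omega$ acts on it as $m_i$. Therefore
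\[ \gamma(u)|_{N\otimes V}\,(u-\Omega)=\gamma(u)|_N\,(u-\Omega-1). \]
Generic Verma modules are jointly faithful, so this holds for every $N$. Iterating, we obtain on $\Phi(N)$ the identity
\[ \prod_{k=1}^n\frac{u-e_k-1}{u-e_k}=\frac{\prod_i(u-b_i-1)}{\gamma(u)|_N}. \]

Let $a=b_i+1$. Take the logarithmic derivative, multiply by $u-a$, and take the residue at $u=a$. The left side gives $p_{a-1}-p_a$. The right side gives $0$, since $a\notin\{a_1,\dots,a_d\}$ and so $\gamma(a)|_N$ is invertible. Thus $U_0$ kills $\Phi(N)$.

Let $\fm$ and $\fn$ be minimal. By Lemmas \ref{lem shamash}, \ref{lem standard} and \ref{lem arrangement}(3), $\Ext^*_{\bar R}(M(\fm),M(\fn)^\circledast)$ is $\CC$ in degree $0$ if $\fm=\fn$, and is zero otherwise. The same holds for Verma and dual Verma modules in $\cO$. The non-zero homomorphisms between these have irreducible image, so $\Phi$ does not kill them. Hence $\Phi$ induces isomorphisms on these Ext-groups. The Verma modules generate $D^b(\cO)$, and so do their duals. The lemma follows.
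\end{proof}

\subsection{Intersection cohomology}

\begin{theorem}\label{thm speh}
For all $w\in S_d$ and all $i$, we have $\Ext^i_{\HH_n}(X,Y_w)\cong IH^{i-\ell(w)}(\overline{Bw_0wB})$.
\end{theorem}

\begin{proof}
Let $G=\mathrm{GL}_d(\CC)$ and $Z=\overline{Bw_0wB}/B$. The block $\cO$ is equivalent to the category of perverse sheaves on $G/B$ that are constructible for the Schubert cells. Its Ext-groups are those of the derived category of sheaves \cite[Corollary 3.3.2, Proposition 3.5.2]{BGS}. With Lemma \ref{lem AS}, this gives
\[ \Ext^*_{\bar R}(X,X)\cong H^*(G/B),\qquad E:=\Ext^*_{\bar R}(X,Y_w)\cong IH^{*-\ell(w)}(Z), \]
compatibly with products. Other labelling conventions replace $w_0w$ by its inverse or its conjugate by $w_0$, which does not change the Bruhat variety up to isomorphism.

By Lemma \ref{lem shamash}, $U_0^*$ acts on $E$ through a linear map $U_0^*\to H^2(G/B)$. By Corollary \ref{cor artinian} for the pair $(X,X)$, the cokernel of this map embeds in $\Ext^2_{\HH_n}(X,X)$. The dimension of the latter is the number of self-conjugate partitions of $2$ in a rectangle, by \cite{CZ} or \cite[Theorem 1.1]{Che}. It is zero, so the map is onto.

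Let $T$ be the diagonal torus. The Chern class map $H^1(T)\to H^2(G/B)$ is also a surjection from a space of dimension $d$. The two surjections thus differ by an isomorphism. By Corollary \ref{cor artinian}, $\Ext^*_{\HH_n}(X,Y_w)$ is the homology of the Koszul complex
\[ IH^*(Z)\otimes\textstyle\bigwedge H^1(T), \]
shifted by $\ell(w)$.

This complex is the second page of the Leray spectral sequence for the $B$-bundle $\overline{Bw_0wB}\to Z$. The term $IH^p(Z)\otimes\bigwedge^kH^1(T)$ is pure of Hodge weight $p+2k$. All later differentials therefore vanish, and the theorem follows.
\end{proof}

\begin{remark}
For $w=1$, the theorem gives $H^*(\mathrm{GL}_d(\CC))$, which agrees with the count of self-conjugate partitions in \cite{CZ,Che}. For general $w$, Webster and Williamson \cite{WW} prove that the conjugation-equivariant intersection cohomology of a Bruhat variety is free over the cohomology of $BT$. They also show that its mixed Poincar\'e series is the Jones--Ocneanu trace of the corresponding Kazhdan--Lusztig basis element. So the dimensions of all the groups $\Ext^i_{\HH_n}(X,Y_w)$ can be read off from the trace that defines the HOMFLY-PT polynomial.
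\end{remark}

\end{document}
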